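\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\HH}{\mathbb H}
\newcommand{\EE}{\mathbb E}
\newcommand{\h}{\mathcal H}
\newcommand{\E}{\mathcal E}
\newcommand{\B}{\mathcal B}
\newcommand{\OO}{\mathcal O}
\newcommand{\PU}{\mathcal P_u(\G)}
\newcommand{\LL}{L_\infty(\G)}
\newcommand{\LO}{L_1(\G)}
\newcommand{\LT}{L_2(\G)}
\newcommand{\CU}{C_u(\G)}
\newcommand{\id}{\iota}
\newcommand{\ot}{\otimes}
\newcommand{\vtp}{\mathbin{\overline{\otimes}}}
\newcommand{\om}{\omega}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}

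\begin{document}

\title[Liouville and Choquet--Deny properties]
{Liouville and Choquet--Deny Properties of Locally Compact Quantum Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L67, 46L53; Secondary 43A07, 60J50.}

\begin{abstract}
We show that a locally compact quantum group carries a state with trivial Poisson boundary if and only if it is amenable and its von Neumann algebra is $\sigma$-finite. This is the sharp form of a theorem obtained by Kalantar, Neufang and Ruan in the separable case. We also extend their Choquet--Deny theorem for compact quantum groups to a classification. In a class containing all compact, discrete and cocommutative $\sigma$-finite quantum groups, the Choquet--Deny property is equivalent to the absence of non-trivial ICC quotients. In particular, a countable discrete quantum group is Choquet--Deny exactly when it is unimodular and no non-trivial quotient has a factor as its group von Neumann algebra. This is the quantum version of the theorem of Frisch, Hartman, Tamuz and Vahidi Ferdowsi.
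\end{abstract}

\maketitle

\section{Introduction}

Locally compact quantum groups, in the sense of Kustermans and Vaes, place groups, their duals and their deformations in one operator algebraic framework. Convolution makes sense in this framework, and hence so do random walks. This paper concerns the way in which the structure of a quantum group decides whether its random walks have non-trivial behaviour at infinity.

A probability measure $\mu$ on a locally compact group $G$ is called Liouville if the only solutions $h\in L_\infty(G)$ of
\[
h(s)=\int_G h(st)\,d\mu(t)
\]
are the constants, that is, if its Poisson boundary is trivial. One may ask whether \emph{some} measure on $G$ is Liouville, and whether \emph{every} non-degenerate measure is. For $\sigma$-compact groups the first property is amenability, by Kaimanovich--Vershik \cite{KaV} and Rosenblatt \cite{Ros}. The second is named after Choquet and Deny \cite{CD}, who established it for abelian groups. A countable group has it if and only if it has no non-trivial quotient with infinite conjugacy classes (ICC). Here sufficiency is due to Jaworski \cite{Jaw}, and necessity to Frisch, Hartman, Tamuz and Vahidi Ferdowsi \cite{FHTV}.

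Izumi \cite{I} introduced Poisson boundaries of discrete quantum groups, and found non-trivial ones in every non-unimodular case. Kalantar, Neufang and Ruan \cite{KNR} took up both questions for locally compact quantum groups $\G$. They proved that amenability is equivalent to the existence of a Liouville state when $\LO$ is separable \cite[Theorem 4.2]{KNR}, and that compact quantum groups are Choquet--Deny \cite[Theorem 5.3]{KNR}. Viselter \cite{Vis} recently gave symmetric and continuous-time versions of the first result, again assuming separability. In a parallel theory, Das and Peterson \cite{DP} defined Poisson boundaries of tracial von Neumann algebras, and Zhou \cite{Zhou} showed that the Choquet--Deny algebras are those of type I. Zhou's theorem does not answer the question for quantum groups, since only very special hyperstates come from states on a quantum group.

We answer the first question for all locally compact quantum groups, and the second for a class which includes the compact and the discrete ones. Notation is fixed in section 2. In section 3 we prove that, in the presence of enough central states, all harmonic operators live on a discrete ICC quotient (Theorem \ref{T.quot}). The proof adapts the classical principle that central elements are periods of harmonic functions, which underlies \cite{Jaw}.

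In section 4 we show that $\G$ has a Liouville state if and only if $\G$ is amenable and $\LL$ is $\sigma$-finite (Theorem \ref{T.amen}). No countability hypothesis is made. When these conditions hold, a generic normal state is faithful and mixing on both sides.

Section 5 contains the main construction: every non-trivial countable ICC quantum group has a faithful state with non-trivial boundary. We borrow from \cite{FHTV} the idea of combining a heavy-tailed distribution with ``switching'' steps. The switching elements of \cite{FHTV} have no direct analogue, because a tensor product of irreducible representations decomposes, and information is lost when it does. For representations of large dimension we use random vector states instead, and recover the information as in the decoupling approach to quantum error correction \cite{HHWY}, with a recovery map of the type used in \cite{BK}. For representations of bounded dimension we show that the loss is confined to a fixed finite set. The outcome is that a $\sigma$-finite quantum group with enough central states is Choquet--Deny if and only if it has no non-trivial ICC quotient (Theorem \ref{T.CD}).

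In section 6 we check that this theorem contains \cite[Theorem 5.3]{KNR}, and that its hypotheses on central states cannot be omitted. We do not classify all Choquet--Deny locally compact quantum groups. That problem is open already for groups; see B\'enard and Frisch \cite{BF}, who solve it for connected Lie groups.

\section{Notation and preliminary results}

Let $\G=(\LL,\Gamma,\varphi,\psi)$ be a locally compact quantum group \cite{KV1}, \cite{KV2}, with right Haar weight $\psi$, unitary antipode $R$ and scaling group $(\tau_t)$. The algebra $\LL$ acts standardly on $\LT$, and $\Gamma(x)=W^*(1\ot x)W$ for a unitary $W\in\LL\vtp\B(\LT)$. We call $\G$ \emph{$\sigma$-finite} if $\LL$ has a faithful normal state. A normal state $\mu$ is \emph{symmetric} if $\mu\circ R=\mu$.

We write $\pi:\CU\to C_0(\G)$ for the quotient map from the universal to the reduced $C^*$-algebra \cite{Kus}, and $\PU$ for the set of states on $\CU$. Functionals on $\CU$ are extended strictly to the multiplier algebra $M(\CU)$. The predual $\LO$ of $\LL$ is an ideal in the convolution algebra $M_u(\G)=\CU^*$, and $\LL$ is an $M_u(\G)$-bimodule via
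\[
\langle f,\mu\star x\rangle=\langle f\star\mu,x\rangle,\qquad
\langle f,x\star\mu\rangle=\langle\mu\star f,x\rangle\qquad(f\in\LO).
\]
For $\mu\in\PU$, the map $\Phi_\mu(x)=\mu\star x$ is normal, unital and completely positive. We use two facts from \cite[Section 2, Propositions 3.1 and 3.2, Lemma 3.4]{KNR}. First,
\begin{equation}\label{F.cov}
\Gamma\circ\Phi_\mu=(\id\ot\Phi_\mu)\circ\Gamma,\qquad \psi\circ\Phi_\mu=\psi.
\end{equation}
Second, for $g\in\LO$ and $v\in\LL$ there is $a\in M(\CU)$ such that
\begin{equation}\label{F.mult}
\nu(a)=\langle\nu\star g,v\rangle\qquad(\nu\in M_u(\G)).
\end{equation}

Let $\h_\mu=\{x\in\LL:\Phi_\mu(x)=x\}$ be the space of harmonic operators. The state $\mu$ is \emph{Liouville} if $\h_\mu=\C1$. The point-weak$^*$ limit $\E_\mu$ of $\frac1n\sum_{k=1}^n\Phi_\mu^k$ along a fixed free ultrafilter is a unital positive projection onto $\h_\mu$. Both $\Phi_\mu$ and $\E_\mu$ commute with the maps $x\mapsto x\star f$, $f\in\LO$.

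We call $\mu\in\PU$ \emph{non-degenerate} if every $a\in\CU^+$ with $\mu^n(a)=0$ for all $n\ge1$ satisfies $\pi(a)=0$. This covers both the universal and the reduced non-degenerate states of \cite{KNR}, as well as all faithful normal states. The implication extends to $a\in M(\CU)^+$: apply it to $a^{1/2}ba^{1/2}\le a$ for positive contractions $b\in\CU$. We say that $\G$ is \emph{Choquet--Deny} if every non-degenerate $\mu\in\PU$ is Liouville.

A \emph{central state} is a normal state lying in the center of $\LO$. We say that $\G$ has \emph{enough central states} if the elements $f\star g$, with $f\in\LO$ and $g$ a central state, span a dense subspace of $\LO$. By \cite[Proposition 4.1]{Run}, $\G$ is discrete if and only if $\LO$ has a unit, namely the counit $\varepsilon$. So discrete quantum groups have enough central states. We call $\G$ \emph{ICC} if it is discrete and $\varepsilon$ is its only central state. For a discrete group this is the usual notion, with the trivial group included. In the unimodular case it means factoriality (Lemma \ref{L.factor}), which is the definition used in \cite{Fima}. Related conditions are studied in \cite{KS}.

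Call a unital von Neumann subalgebra $N\subseteq\LL$ \emph{invariant} if it is preserved by $R$, by all $\tau_t$, and by all maps $x\mapsto f\star x$ and $x\mapsto x\star f$ with $f\in\LO$. By the slice map theorem, the last requirement means that $\Gamma(N)\subseteq N\vtp N$. By the theorem of Baaj and Vaes \cite[Proposition A.5]{BV}, $(N,\Gamma|_N)$ is then a locally compact quantum group $\HH$, whose unitary antipode and scaling group are the restrictions of those of $\G$. We call such an $\HH$ a \emph{quotient} of $\G$; it is \emph{trivial} if $N=\C1$. Restriction is a homomorphism from $\LO$ onto $L_1(\HH)$, and every normal state on $N$ is the restriction of a normal state.

\begin{lemma}\label{L.lift}
Let $\HH$ be a discrete quotient of a $\sigma$-finite $\G$. Every faithful normal state $\mu_0$ on $L_\infty(\HH)$ extends to a faithful normal state $\mu$ on $\LL$, which can be taken symmetric if $\mu_0$ is. Moreover, $\h_{\mu_0}\subseteq\h_\mu$.
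\end{lemma}

\begin{proof}
The algebra $N=L_\infty(\HH)$ is a countable product of matrix algebras, with minimal central projections $p_j$. Let $\theta$ be a faithful normal state on $\LL$. For sufficiently small $c_j>0$, the faithful normal functional $\theta'=\sum_jc_j\theta(p_j\cdot p_j)$ satisfies $\theta'|_N\le\mu_0$. Add to $\theta'$ a positive normal extension of $\mu_0-\theta'|_N$ to obtain $\mu$. In the symmetric case, average $\mu$ with $\mu\circ R$. Finally, $\Phi_\mu|_N=\Phi_{\mu_0}$.
\end{proof}

\section{Poisson boundaries and central states}

We start with a maximum principle at infinity.

\begin{lemma}\label{L.max}
Let $\mu\in\PU$ be non-degenerate. Let $w\in\h_\mu$ be self-adjoint and of the form $w=g\star v$ with $g\in\LO$ and $v\in\LL$, and let $c$ be the maximum of its spectrum. Then there is a net of normal states $f_i$ such that $\langle f_i\star\sigma,w\rangle\to c$ for every normal state $\sigma$.
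\end{lemma}

\begin{proof}
Choose normal states with $f_i(w)\to c$. Passing to a subnet, we may assume that $v\star f_i$ has a weak$^*$ limit $v_\infty$. By (\ref{F.mult}) there is $a\in M(\CU)$ such that
\[
\nu(a)=\langle\nu\star g,v_\infty\rangle=\lim_i\langle f_i\star\nu,w\rangle\qquad(\nu\in\PU).
\]
Hence $a$ is self-adjoint and $a\le c1$. Since $w$ is harmonic, $\mu^n(a)=\lim_if_i(w)=c$ for all $n$. Non-degeneracy gives $\pi(a)=c1$, and so $\sigma(a)=c$ for every normal state $\sigma$.
\end{proof}

\begin{lemma}\label{L.period}
Let $\mu\in\PU$ be non-degenerate, and suppose that $\mu$ is normal or that $\G$ has enough central states. Let $N\subseteq\LL$ be a subalgebra containing $\h_\mu$, and let $\sigma$ be a normal state with $\sigma\star x=x\star\sigma$ for all $x\in N$. Then
\[
\sigma\star z=z\quad\text{and}\quad\sigma\star(z^*z)=z^*z\qquad(z\in\h_\mu).
\]
\end{lemma}

\begin{proof}
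For the first identity we may take $z$ self-adjoint. The element $v=z-\sigma\star z=z-z\star\sigma$ is harmonic. If $\mu$ is normal, put $w=v=\mu\star v$. Otherwise, put $w=g\star v=v\star g$, where $g$ is any central state. In both cases Lemma \ref{L.max} applies to $w$, and telescoping gives
\[
\Big\|\sum_{j=1}^m\sigma^j\star w\Big\|\le2\|z\|\qquad(m\ge1).
\]
Evaluating on the net $f_i$, we get $mc\le2\|z\|$ for all $m$. Thus $w\le0$, and the same argument for $-z$ shows that $w=0$. In the first case this says that $v=0$. In the second it says that $v$ annihilates all $f\star g$, and again $v=0$.

Now let $z\in\h_\mu$ be arbitrary and put $X=\Gamma(z)-1\ot z$. Since $z\star\sigma=z$, we have
\[
y:=(\sigma\ot\id)(X^*X)=(z^*z)\star\sigma-z^*z=\sigma\star(z^*z)-z^*z .
\]
By (\ref{F.cov}), $(\id\ot\Phi_\mu)(X)=X$. The Kadison--Schwarz inequality therefore gives $\Phi_\mu(y)\ge y\ge0$. It follows that
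\[
0\le y\le\E_\mu(y)=\E_\mu(z^*z)\star\sigma-\E_\mu(z^*z)=0,
\]
where the last step is the first identity applied to $\E_\mu(z^*z)\in\h_\mu$.
\end{proof}

\begin{theorem}\label{T.quot}
Suppose that $\G$ has a central state, and let $\mu\in\PU$ be non-degenerate. If $\mu$ is normal, or if $\G$ has enough central states, then $\h_\mu\subseteq L_\infty(\HH)$ for some ICC quotient $\HH$ of $\G$.
\end{theorem}

\begin{proof}
Let $N=L_\infty(\HH)$ be the intersection of all invariant subalgebras containing $\h_\mu$. Let $\mathcal Z$ be the set of normal states $\sigma$ on $\LL$ with $\sigma\star x=x\star\sigma$ for all $x\in N$. These are exactly the normal states which restrict to central states of $\HH$. The set $\mathcal Z$ is non-empty, and it is stable under composition with $R$ and $\tau_t$. For $\sigma\in\mathcal Z$ put
\[
N_\sigma=\{x\in N:\ \sigma\star x=x,\ \ \sigma\star(x^*x)=x^*x,\ \ \sigma\star(xx^*)=xx^*\}.
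\]
This is the set of fixed points of $\Phi_\sigma|_N$ in its multiplicative domain, hence a von Neumann algebra. By Lemma \ref{L.period} it contains $\h_\mu$.

Let $p$ be the support of $\sigma$. For $x\in N$, the first two conditions in the definition of $N_\sigma$ together say that $\id\ot\sigma$ annihilates $|\Gamma(x)-x\ot1|^2$. By centrality they also say that $\sigma\ot\id$ annihilates $|\Gamma(x)-1\ot x|^2$. So they are equivalent to each of the identities
\[
\Gamma(x)(1\ot p)=x\ot p,\qquad \Gamma(x)(p\ot1)=p\ot x .
\]
By coassociativity, the first identity passes from $x$ to $x\star f$, and the second from $x$ to $f\star x$. Applying this to $x$ and $x^*$, we see that $N_\sigma$ is preserved by both operations. Also $R(N_\sigma)=N_{\sigma\circ R}$ and $\tau_t(N_\sigma)=N_{\sigma\circ\tau_{-t}}$. Hence $\bigcap_{\sigma\in\mathcal Z}N_\sigma$ is invariant, and by minimality it equals $N$.

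Thus every central state of $\HH$ is a unit for $L_1(\HH)$. Since there is at least one, $\HH$ is discrete and ICC.
\end{proof}

\section{Amenability and $\sigma$-Finiteness}

Recall that $\G$ is \emph{amenable} if there is a state $m$ on $\LL$ with $m(x\star f)=f(1)m(x)$ for all $x\in\LL$ and $f\in\LO$. Equivalently, there is a net of normal states with
\begin{equation}\label{F.amen}
\|f\star\om_\alpha-f(1)\om_\alpha\|\to0\qquad(f\in\LO).
\end{equation}
Replacing $\om_\alpha$ by $\om_\alpha\star(\om_\alpha\circ R)$, we may assume that each $\om_\alpha$ is symmetric (cf. \cite{Vis}).

We first identify the obstruction to the existence of a Liouville state which is not detected by amenability.

\begin{lemma}\label{L.sigma}
For every $\mu\in\PU$, the space $\h_\mu$ contains a non-zero $\sigma$-finite projection.
\end{lemma}

\begin{proof}
If $x\ge0$ and $\psi(x)<\infty$, then $\supp x$ is $\sigma$-finite, since it is a countable supremum of projections of finite weight.

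Let $p$ be a $\sigma$-finite projection, say the support of $f\in\LO^+$. By semifiniteness there are positive contractions $u_n$ with $\psi(u_n)<\infty$ and $f(1-u_n)\to0$. For small $c_n>0$, the element $x=\sum c_nu_n$ has finite weight, and $p\le\supp x$. Hence
\[
\supp\Phi_\mu(p)\le\supp\Phi_\mu(\supp x)=\supp\Phi_\mu(x),
\]
and the last projection is $\sigma$-finite by (\ref{F.cov}). So $p'=p\vee\supp\Phi_\mu(p)\vee\supp(f\star\mu)$ is $\sigma$-finite. Clearly $\Phi_\mu(p)\le p'$. Since $f(\Phi_\mu(1-p'))=0$, we also have $\Phi_\mu(1-p')\le1-p$.

Start with any non-zero $\sigma$-finite $p_0$, and put $p_{n+1}=p_n'$ and $q=\sup_np_n$. Then $q$ is $\sigma$-finite, $\Phi_\mu(q)\le q$ and $\Phi_\mu(1-q)\le1-q$. Therefore $\Phi_\mu(q)=q$.
\end{proof}

The next lemma takes the place of separability. It is related to the compactness arguments of Daws and Runde \cite{DR}.

\begin{lemma}\label{L.compact}
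Let $\theta$ be a faithful normal state, and let $B=\{f\in\LO:-\theta\le f\le\theta\}$. Then $B$ lies in the unit ball and spans a dense subspace of $\LO$. For every normal state $g$, the set $B\star g$ is totally bounded.
\end{lemma}

\begin{proof}
Write $\theta=\om_\zeta$ and $g=\om_\xi$ with $\zeta,\xi\in\LT$. The elements of $B$ are the functionals $f=\langle\,\cdot\,a'\zeta,\zeta\rangle$, where $a'$ is a self-adjoint contraction in $\LL'$. Since $\zeta$ is cyclic for $\LL'$ and separating for $\LL$, no non-zero element of $\LL$ annihilates $B$. This gives the first assertion.

As $a'\ot1$ commutes with $W$, we have
\[
\langle f\star g,x\rangle=\langle(a'\ot x)\eta,\eta\rangle,\qquad\text{where }\eta=W(\zeta\ot\xi).
\]
Approximate $\eta$ by a finite sum of elementary tensors. This approximates $B\star g$ uniformly by a bounded subset of a finite-dimensional space.
\end{proof}

\begin{theorem}\label{T.amen}
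For every locally compact quantum group $\G$, the following are equivalent:
\begin{enumerate}
\item $\G$ is amenable and $\sigma$-finite;
\item some $\mu\in\PU$ is Liouville;
\item there is a faithful symmetric normal state $\mu$ such that, for all $f\in\LO$,
\begin{equation}\label{F.mix}
\|f\star\mu^n-f(1)\mu^n\|\to0\quad\text{and}\quad\|\mu^n\star f-f(1)\mu^n\|\to0 .
\end{equation}
\end{enumerate}
In this case, the faithful states satisfying (\ref{F.mix}) are residual, for the norm topology, both among all normal states and among the symmetric normal states.
\end{theorem}

\begin{proof}
(3) $\Rightarrow$ (2). If $x\in\h_\mu$ and $f(1)=0$, then $f(x)=\langle f\star\mu^n,x\rangle\to0$. So $x$ is a scalar.

(2) $\Rightarrow$ (1). Write $\E_\mu(x)=m(x)1$. Then $m$ is an invariant mean, because $\E_\mu$ commutes with $x\mapsto x\star f$. By Lemma \ref{L.sigma}, the projection $1$ is $\sigma$-finite.

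(1) $\Rightarrow$ (3), and the last assertion. Let $\mathcal S$ be either the set of normal states or the set of symmetric normal states. It is a complete metric space. Fix a faithful symmetric normal state $\theta$, take $B$ as in Lemma \ref{L.compact}, and put $B_0=\{f\in B:f(1)=0\}$. Since $f-f(1)\theta\in2B_0$ for $f\in B$, the span of $B_0$ is dense in $\{f\in\LO:f(1)=0\}$. For $k\ge1$ consider the open sets
\begin{align*}
U_k&=\Big\{\mu\in\mathcal S:\ \sup_{f\in B_0}\|f\star\mu^n\|<1/k\ \text{ for some }n\Big\},\\
V_k&=\Big\{\mu\in\mathcal S:\ \inf\{\mu(a):0\le a\le1,\ \theta(a)\ge1/k\}>0\Big\}.
\end{align*}
Let $\mu_0\in\mathcal S$ and $0<t<1/(3k)$. Then $(1-t)\mu_0+t\theta\in V_k$, so $V_k$ is dense.

To see that $U_k$ is dense, put $\mu=(1-t)\mu_0+t\om_\alpha$. As in \cite{KaV} and \cite{KNR}, we expand $\mu^n$ according to the first occurrence of $\om_\alpha$:
\[
\mu^n=(1-t)^n\mu_0^n+\sum_{j=0}^{n-1}t(1-t)^j\,\mu_0^j\star\om_\alpha\star\mu^{n-j-1}.
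\]
For $f\in B_0$ this yields
\[
\|f\star\mu^n\|\le(1-t)^n+t+\max_{1\le j<n}\|f\star\mu_0^j\star\om_\alpha\|.
\]
Fix $n\ge2$ with $(1-t)^n<t$. The sets $B_0\star\mu_0^j$, $1\le j<n$, are totally bounded and consist of functionals vanishing at $1$. By (\ref{F.amen}), for some $\alpha$ the last term is less than $t$ for all $f\in B_0$. Then $\mu\in U_k$ and $\|\mu-\mu_0\|\le2t$.

By Baire's theorem, $\bigcap_k(U_k\cap V_k)$ is a dense $G_\delta$ in $\mathcal S$. Any $\mu$ in this set is faithful. Since $\|f\star\mu^n\|$ is non-increasing in $n$, it tends to $0$ for $f\in B_0$, and hence whenever $f(1)=0$. For arbitrary $f$, we obtain the first limit in (\ref{F.mix}) from
\[
f\star\mu^n-f(1)\mu^n=(f\star\mu-f(1)\mu)\star\mu^{n-1}.
\]
The second limit for $\mu$ is the first limit for $\mu\circ R$. As $\mu\mapsto\mu\circ R$ is a homeomorphism of $\mathcal S$, both limits hold on a residual set.
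\end{proof}

\section{The Discrete Quantum Group Case}

Until Theorem \ref{T.CD}, $\G$ is discrete and \emph{countable}, that is, $\sigma$-finite. We refer to \cite[Chapter 1]{NT} for the following facts. Let $(\OO,\Delta)$ be the Hopf $*$-algebra of the compact dual, with counit $\hat\varepsilon$ and Haar state $h$, and let $M=L_\infty(\hat\G)$ be its weak closure in the GNS representation of $h$. Let $I$ be the countable set of classes of irreducible unitary representations $u^x\in\B(H_x)\ot\OO$. We write $d_x=\dim H_x$, $\chi_x=\sum_iu^x_{ii}$, and $\mathbf 1$ for the trivial class. Then
\[
\LL=\prod_{x\in I}\B(H_x),\qquad(\Gamma\ot\id)(U)=U_{13}U_{23},\quad\text{where }U=\bigoplus_xu^x .
\]
The map $f\mapsto(f\ot\id)(U)$ is an injective homomorphism from $\LO$ into $M$, whose range contains $\OO$. An element $b\in\LL$ acts on the space $H_v$ of any finite-dimensional unitary representation $v$, by an operator $b_v$, and $b_{v\ot v'}$ is given by $\Gamma(b)$. For $\xi\in H_v$ we put $\om_\xi(b)=\langle b_v\xi,\xi\rangle$.

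For $A,A'\subseteq I$, let $AA'$ be the set of irreducible summands of the products $x\ot y$ with $x\in A$ and $y\in A'$. Let $\bar A$ be the set of conjugates, $1_A\in\LL$ the central projection corresponding to $A$, and $\OO_A$ the span of the coefficients of the members of $A$. Frobenius reciprocity says that $z\in xy$, $x\in z\bar y$ and $y\in\bar xz$ are equivalent. The convolution of states supported in $A$ and $A'$ is supported in $AA'$.

The quantum group $\G$ is unimodular if and only if $h$ is a trace, if and only if $\tau$ is trivial. The following result is due to Izumi \cite{I}; we include a short proof.

\begin{proposition}\label{P.nonKac}
If $\G$ is not unimodular, then some faithful state in $\LO$ is not Liouville.
\end{proposition}

\begin{proof}
For each $x\in I$ there are a positive invertible $\rho\in\B(H_x)$, with $\Tr\rho=\Tr\rho^{-1}$, and an eigenbasis of $\rho$ in which $u=u^x$ satisfies
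\[
h(u_{ij}^*a)=\rho_i^{-1}\rho_j^{-1}h(au_{ij}^*)\qquad(a\in\OO).
\]
For the state $\phi_x=\Tr(\rho\,\cdot)/\Tr\rho$, this gives $(\phi_x\ot h)(u^*(1\ot a)u)=h(a)$. It follows that $\Theta(a)=(\id\ot h)(U^*(1\ot a)U)$ satisfies
\[
\phi_x\star\Theta(a)=(\id\ot\phi_x\ot h)\big(U_{23}^*U_{13}^*(1\ot1\ot a)U_{13}U_{23}\big)=\Theta(a).
\]
So $\Theta(a)$ is harmonic for the faithful state $\sum_xc_x\phi_x$, where $c_x>0$ and $\sum c_x=1$.

Suppose that this state is Liouville. Looking at the trivial representation, we get $\Theta(a)=h(a)1$ for all $a\in\OO$. The $(j,j)$ entry of this identity shows that $\sum_i\rho_i^{-1}\rho_j^{-1}u_{ij}u_{ij}^*=1$. Applying $\hat\varepsilon$ gives $\rho_j=1$. Hence $h$ is a trace.
\end{proof}

From now until Theorem \ref{T.ICC}, $\G$ is also unimodular. Then $\bar v=(v_{ij}^*)$ is unitary on $\bar H_v$, and $\om_\xi\circ R=\om_{\bar\xi}$. Put $v_{\zeta,\eta}=\sum_{ij}\bar\zeta_i\eta_jv_{ij}$. We identify $L_2(M)$ with $\bigoplus_x\bar H_x\ot H_x$ by letting $\sqrt{d_x}\,u^x_{\zeta,\eta}$ correspond to $\bar\zeta\ot\eta$, and we set
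\[
\lambda(b)=\bigoplus_x1\ot b_x,\qquad\lambda'(b)=\bigoplus_x\overline{b_x}\ot1\qquad(b\in\LL).
\]
The ranges of $\lambda$ and $\lambda'$ are each other's commutants. For every $v$, and every orthonormal basis $(e_i)$ of $H_v$, we have
\begin{equation}\label{F.reg}
\begin{gathered}
\lambda(b)v_{\zeta,\eta}=v_{\zeta,b_v\eta},\qquad\lambda'(b)v_{\zeta,\eta}=v_{b_v\zeta,\eta},\\
\om_\eta(b)=\sum_i\langle\lambda(b)v_{e_i,\eta},v_{e_i,\eta}\rangle .
\end{gathered}
\end{equation}
The first two identities follow by decomposing $v$, and the third from the unitarity of $v$. On $M_d(\C)$, we write $\tr$ for the normalized trace and $\|\cdot\|_2$ for its $L_2$-norm. The unnormalized Hilbert--Schmidt norm is $\|\cdot\|_{HS}$.

\begin{lemma}\label{L.factor}
$\G$ is ICC if and only if $M$ is a factor.
\end{lemma}

\begin{proof}
If $M$ is a factor and $\sigma$ is a central state, then $(\sigma\ot\id)(U)$ commutes with $\OO$. So it is a scalar, and $\sigma=\varepsilon$.

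Conversely, let $a$ be in the center of $M$, with $h(a^*a)=1$, and put $\sigma(b)=\langle\lambda(b)a,a\rangle$. Then $(\sigma\ot\id)(U)=(h\ot\id)(X)$, where $X=(a^*\ot1)\Delta(a)$ commutes with $\Delta(M)$. For irreducible $u$, the unitarity of $u$ and $\bar u$ gives
\[
1\ot u_{kj}=\sum_i(u_{ik}^*\ot1)\Delta(u_{ij})=\sum_i\Delta(u_{ij})(u_{ik}^*\ot1).
\]
Since $h$ is a trace, it follows that $(h\ot\id)((1\ot u_{kj})X)=(h\ot\id)(X(1\ot u_{kj}))$. Thus $\sigma$ is central. If $\G$ is ICC, then $\sigma=\varepsilon$, which means that $a$ is a scalar.
\end{proof}

For $x\in I$ and $a,c\in\OO$, define
\[
C_x(a,c)=(\id\ot h)\big((1\ot a)u^x(1\ot c)(u^x)^*\big)\in M_{d_x}(\C).
\]
We also write $x^+=x$ and $x^-=\bar x$.

\begin{lemma}\label{L.mixing}
If $\G$ is ICC, there is a sequence $(x_n)$ in $I$ such that
\begin{equation}\label{F.wm}
\|C_{x_n^\pm}(a,c)-h(a)h(c)1\|_2\to0\qquad(a,c\in\OO).
\end{equation}
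\end{lemma}

\begin{proof}
For a representation $v$, put $\Ad_v(c)=d_v^{-1}\sum_{k,l}v_{kl}cv_{kl}^*$. This map is unital, completely positive and $h$-preserving, so it is a contraction on $L_2(M)$. We have $\Ad_v\Ad_{v'}=\Ad_{v\ot v'}$, and $\Ad_v$ is a convex combination of the maps $\Ad_x$, $x\in I$. Let $\Psi=\sum_xc_x\Ad_x$, where $c_x>0$ and $\sum c_x=1$. For $\zeta\in L_2(M)$,
\[
\sum_x\frac{c_x}{d_x}\sum_{k,l}\|u^x_{kl}\zeta-\zeta u^x_{kl}\|^2=2\|\zeta\|^2-2\operatorname{Re}\langle\Psi\zeta,\zeta\rangle .
\]
So the fixed vectors of $\Psi$ are central, and hence scalar by Lemma \ref{L.factor}. By the mean ergodic theorem, $\frac1n\sum_{k=1}^n\Psi^k(c)\to h(c)1$ in $L_2(M)$ for all $c\in\OO$.

Put $\kappa_x(y,z)=h(\chi_y\Ad_x(\chi_z))$. We claim that
\begin{equation}\label{F.square}
\kappa_x(y,z)=\sum_{\alpha,\beta,\gamma,\delta}\|C_x(u^y_{\alpha\beta},u^z_{\gamma\delta})\|_2^2 .
\end{equation}
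Let $P$ be the projection onto the invariant vectors of $y\ot x\ot z\ot\bar x$. It is obtained by applying $h$ to the entries of this representation. Put $r_{\beta\delta}=d_x^{-1/2}\sum_le_\beta\ot e_l\ot e_\delta\ot\bar e_l$. The $(k,j)$ entry of $C_x(u^y_{\alpha\beta},u^z_{\gamma\delta})$ is
\[
\sum_lh\big(u^y_{\alpha\beta}u^x_{kl}u^z_{\gamma\delta}(u^x_{jl})^*\big)
=d_x^{1/2}\langle Pr_{\beta\delta},e_\alpha\ot e_k\ot e_\gamma\ot\bar e_j\rangle .
\]
So the right side of (\ref{F.square}) equals $\sum_{\beta,\delta}\|Pr_{\beta\delta}\|^2=\sum_{\beta,\delta}\langle Pr_{\beta\delta},r_{\beta\delta}\rangle$, and this is $\kappa_x(y,z)$.

In particular $\kappa_x(y,z)\ge0$. The Ces\`aro means of $\Psi$ are convex combinations of the $\Ad_x$, and $h(\chi_y)h(\chi_z)=0$ unless $y=z=\mathbf1$. Therefore, for every finite $F\subseteq I$,
\[
\inf_{x\in I}\ \sum_{(y,z)\in F^2\setminus\{(\mathbf1,\mathbf1)\}}\kappa_x(y,z)=0 .
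\]
Exhausting $I$, we find $x_n$ with $\kappa_{x_n}(y,z)\to0$ for all $(y,z)\ne(\mathbf1,\mathbf1)$. By traciality, $\kappa_{\bar x}(y,z)=\kappa_x(z,y)$. Now (\ref{F.wm}) follows from (\ref{F.square}), bilinearity, and $C_x(1,1)=1$.
\end{proof}

We next isolate the property which replaces the switching elements of \cite{FHTV}. A \emph{switching family} is a set $\mathcal T$ of pairs $(p^+,p^-)$ of finitely supported positive elements of $\LL$, with $p^++p^-\le1$, which satisfies the following two conditions.
\begin{itemize}
\item[(S1)] Some pair in $\mathcal T$ has $\|p^+\|=\|p^-\|=1$.
\item[(S2)] Given $(p^+,p^-)\in\mathcal T$, a finite set $F\subseteq I$ and $\delta>0$, there are a finitely supported symmetric state $\nu$ and a pair $(q^+,q^-)\in\mathcal T$ such that $q^\pm\ge p^\pm$ and
\[
\langle\om\star\nu\star\om',q^\pm\rangle\ge\om(p^\pm)-\delta
\]
for all states $\om,\om'$ supported in $F$.
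\end{itemize}
In the next two lemmas $\G$ is non-trivial and ICC, and $(x_n)$ satisfies (\ref{F.wm}). Note that $I$ is infinite, for otherwise the Haar state of $\G$ would be a central state different from $\varepsilon$.

\begin{lemma}\label{L.large}
If $d_{x_n}\to\infty$, then the set of all pairs of finitely supported positive elements with sum at most $1$ is a switching family.
\end{lemma}

\begin{proof}
Condition (S1) is clear. For (S2) we may assume that $F$ contains the supports of $p^\pm$. Write $x=x_n$, $u=u^x$ and $d=d_x$. Let $\xi$ be uniformly distributed on the unit sphere of $H_x$, and put
\[
\xi^+=\xi,\qquad\xi^-=\bar\xi,\qquad w_k^+=\sum_l\xi_lu_{kl},\qquad w_k^-=(w_k^+)^*.
\]
For signs $s,s'$ and $a,c\in\OO$, let $G^{s's}(a,c)\in M_d(\C)$ be the matrix with entries
\[
G^{s's}(a,c)_{jk}=d\,h\big((w_j^{s'})^*aw_k^sc\big).
\]
We first show that, as $n\to\infty$,
\begin{equation}\label{F.dec}
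\EE\,\|G^{s's}(a,c)-\delta_{ss'}h(a)h(c)1\|_2^2\to0 .
\end{equation}
We use the standard fourth moments of the sphere: for $A\in M_d(\C)$,
\[
\EE\Big|\sum_{l,m}\bar\xi_l\xi_mA_{lm}\Big|^2=\frac{|\Tr A|^2+\|A\|_{HS}^2}{d(d+1)},\qquad
\EE\Big|\sum_{l,m}\xi_l\xi_mA_{lm}\Big|^2\le\frac{2\|A\|_{HS}^2}{d(d+1)} .
\]
The systems $(\sqrt d\,u_{km})$ and $(\sqrt d\,u_{km}^*)$ are orthonormal in $L_2(M)$, and the operator $\zeta\mapsto a\zeta c$ has norm at most $\|a\|\|c\|$. Hence each of the arrays $\big(d\,h(u_{jl}^*au_{km}c)\big)$ and $\big(d\,h(u_{jl}au_{km}c)\big)$ has sum of squared moduli at most $d^2\|a\|^2\|c\|^2$. Moreover, $\sum_lh(u_{jl}^*au_{kl}c)=C_x(a,c)_{kj}$. Applying the moment formulas for each pair $(j,k)$, we get
\[
\EE\|G^{++}(a,c)\|_2^2\le\|C_x(a,c)\|_2^2+\frac{\|a\|^2\|c\|^2}{d+1},\qquad
\EE\|G^{-+}(a,c)\|_2^2\le\frac{2\|a\|^2\|c\|^2}{d+1}.
\]
We have $G^{++}(1,1)=1$, and the first bound tends to $0$ when $h(a)h(c)=0$. By bilinearity, (\ref{F.dec}) holds for $s=+$. The case $s=-$ follows, since $G^{--}(a,c)$ is the transpose of $G^{++}(c,a)$, and $G^{+-}(a,c)=G^{-+}(a^*,c^*)^*$.

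Now consider the finite-dimensional Hilbert space
\[
\mathcal K=\bigoplus_{y,z\in F,\ s=\pm}\bar H_v\ot H_y\ot H_z,\qquad\text{where }v=y\ot x^s\ot z,
\]
and the operator $T:\mathcal K\to L_2(M)$ given by
\[
T(\bar\zeta\ot\alpha\ot\beta)=\sqrt{d_v}\ v_{\zeta,\,\alpha\ot\xi^s\ot\beta}.
\]
Regrouping tensor factors identifies $\mathcal K$ with $\OO_F\ot(\C^d\oplus\C^d)\ot\OO_F$. Then $T$ becomes $a\ot e_k^s\ot c\mapsto\sqrt d\,aw_k^sc$, where $(e_k^s)$ is the standard basis. Letting $a,a',c,c'$ run over an orthonormal basis of $\OO_F$, we obtain
\[
\frac1d\|T^*T-1\|_{HS}^2=\sum_{s,s'}\ \sum_{a,a',c,c'}\big\|G^{s's}(a'^*a,cc'^*)-\delta_{ss'}h(a'^*a)h(cc'^*)1\big\|_2^2 .
\]
The number of terms does not depend on $n$. By (\ref{F.dec}), we can fix $n$ and $\xi$ so that
\begin{equation}\label{F.iso}
\frac1d\big\||T|-1\big\|_{HS}^2\le\frac1d\|T^*T-1\|_{HS}^2\le\frac{\delta^2}4 .
\end{equation}
Since $x_n$ leaves every finite set, we may also assume that $F\{x,\bar x\}F$ is disjoint from $F$.

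Let $T=Y|T|$ be the polar decomposition. By (\ref{F.reg}), $T$ intertwines $\bigoplus\overline{b_v}\ot1\ot1$ with $\lambda'(b)$ for all $b\in\LL$. Both actions preserve adjoints, so $Y$ intertwines them too. The operators $\tilde p^\pm=\bigoplus1\ot p_y^\pm\ot1$ on $\mathcal K$ commute with the first action. Hence $Y\tilde p^\pm Y^*$ commutes with the range of $\lambda'$, and
\[
Y\tilde p^\pm Y^*=\lambda(r^\pm)
\]
for positive elements $r^\pm\in\LL$. These are supported in $F\{x,\bar x\}F$, and $r^++r^-\le1$. So $q^\pm=p^\pm+r^\pm$ is a pair in our family.

Take $y,z\in F$, a sign $s$, and unit vectors $\alpha\in H_y$ and $\beta\in H_z$. Put $k_i=\bar e_i\ot\alpha\ot\beta$, where $(e_i)$ is an orthonormal basis of $H_v$. By (\ref{F.reg}), and since $Y^*T=|T|$,
\[
\langle\om_\alpha\star\om_{\xi^s}\star\om_\beta,r^\pm\rangle=\frac1{d_v}\sum_i\langle\tilde p^\pm|T|k_i,|T|k_i\rangle,
\qquad\frac1{d_v}\sum_i\big\||T|k_i\big\|^2=1 .
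\]
On the other hand, $\om_\alpha(p^\pm)=d_v^{-1}\sum_i\langle\tilde p^\pm k_i,k_i\rangle$. The vectors $k_i$ are orthonormal and $d_v\ge d$. By (\ref{F.iso}) and the Cauchy--Schwarz inequality, the two values differ by at most $\delta$. Every state supported in $F$ is a convex combination of vector states, so (S2) holds with $\nu=\frac12(\om_\xi+\om_{\bar\xi})$.
\end{proof}

\begin{lemma}\label{L.bounded}
If $d_{x_n}=d$ for all $n$, then there is a switching family.
\end{lemma}

\begin{proof}
By a diagonal argument, we may assume that each statement $x_n^s\in yx_n^{s'}z$, where $y,z\in I$ and $s,s'$ are signs, is either true for all large $n$ or false for all large $n$. Let $S_{ss'}$ be the set of those $y$ for which it is eventually true for some $z$. Let $S$ be the union of these four sets. Then $\mathbf1\in S$. The main point is that $S$ is finite.

We show that $|S_{++}|\le d^2$. Write $u=u^{x_n}$, and suppose that $x_n\in yx_nz$. Then $y\ot x_n\ot z\ot\bar x_n$ has a non-zero invariant vector. We regard it as a family of matrices $t_{\beta\delta}\in M_d(\C)$, indexed by bases of $H_y$ and $H_z$. Invariance reads
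\[
\sum_{\beta,\delta}(1\ot u^y_{\alpha\beta})\,u\,(t_{\beta\delta}\ot u^z_{\gamma\delta})\,u^*=t_{\alpha\gamma}\ot1 .
\]
By the unitarity of $u^y$, this is equivalent to
\[
u\Big(\sum_\delta t_{\beta\delta}\ot u^z_{\gamma\delta}\Big)u^*=\sum_\alpha t_{\alpha\gamma}\ot(u^y_{\alpha\beta})^* .
\]
So there is a unit vector $X\in M_d(\C)\ot\OO_z$, for the $L_2$-norm of $\tr\ot h$, with $uXu^*\in M_d(\C)\ot\OO_{\bar y}$.

Let $y_1,\dots,y_N\in S_{++}$ be distinct. For large $n$, choose such vectors $X_1,\dots,X_N$, with $z_1,\dots,z_N$ independent of $n$. The vectors $X_i'=uX_iu^*$ are orthonormal, and hence so are the $X_i$. The products $X_j^*X_i$ and $X_j'^*X_i'$ stay in a bounded subset of $M_d(\C)\ot E$, for a fixed finite-dimensional self-adjoint subspace $E\subseteq\OO$ containing $1$. For $c\in E$ with $h(c)=0$, (\ref{F.wm}) gives
\[
h\big((\tr\ot\id)(X_j^*X_i)\,c\big)=(\tr\ot h)\big(X_j'^*X_i'\,u(1\ot c)u^*\big)\to0 .
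\]
Therefore $(\tr\ot\id)(X_j^*X_i)\to\delta_{ij}1$ in $E$. Applying the character $\hat\varepsilon$, we find that the matrices $m_i=(\id\ot\hat\varepsilon)(X_i)\in M_d(\C)$ satisfy $\tr(m_j^*m_i)\to\delta_{ij}$. So $N\le d^2$.

In the same way $|S_{--}|\le d^2$. If $y_0,y\in S_{ss'}$, with corresponding elements $z_0,z$, then Frobenius reciprocity gives $x_n^{s'}\in\bar y_0y\,x_n^{s'}\,z\bar z_0$ for large $n$. Hence $\bar y_0y$ meets $S_{s's'}$, that is, $y\in y_0S_{s's'}$. This proves that $S$ is finite.

It follows that $x_n$ leaves every finite set. Indeed, if $x_n=x$ for infinitely many $n$, then $S=I$, because $x\in yxz$ for all $y\in I$ and $z\in\bar x\bar yx$.

Let $\mathcal T$ consist of the pairs $(1_{A^+},1_{A^-})$, where $A^\pm\subseteq I$ are finite and $D=\overline{A^-}A^+$ is disjoint from $S$. Such sets $A^+$ and $A^-$ are disjoint, as $\mathbf1\in S$. Taking $A^-=\{\mathbf1\}$ and $A^+=\{y\}$ with $y\notin S$ gives (S1).

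For (S2), put $J_n=\{x_n,\bar x_n\}$ and $A_n^\pm=A^\pm\cup A^\pm J_nF$. Then
\[
\overline{A_n^-}A_n^+=D\ \cup\ DJ_nF\ \cup\ \bar FJ_nD\ \cup\ \bar FJ_nDJ_nF .
\]
For large $n$ the second and third sets miss $S$, since $x_n$ leaves every finite set. If the fourth meets $S$, then $x_n^s\in yx_n^{s'}z$ for some signs, some $y\in D$ and some $z\in F\bar S\bar F$. For large $n$ this forces $y\in S$, which is impossible. So $(1_{A_n^+},1_{A_n^-})\in\mathcal T$ for large $n$. Any symmetric state $\nu$ supported in $J_n$ satisfies $\langle\om\star\nu\star\om',1_{A_n^\pm}\rangle\ge\om(1_{A^\pm})$ for all states $\om,\om'$ supported in $F$.
\end{proof}

\begin{theorem}\label{T.ICC}
Let $\G$ be a non-trivial countable unimodular discrete quantum group such that $L_\infty(\hat\G)$ is a factor. Then there is a faithful symmetric state $\mu\in\LO$ with $\h_\mu\ne\C1$.
\end{theorem}

\begin{proof}
By Lemma \ref{L.factor}, $\G$ is ICC. The sequence of Lemma \ref{L.mixing} has a subsequence to which Lemma \ref{L.large} or Lemma \ref{L.bounded} applies. So there is a switching family $\mathcal T$. The rest of the argument follows the probabilistic scheme of \cite{FHTV}.

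By (S1), choose $(p_9^+,p_9^-)\in\mathcal T$ and finitely supported states $\theta^\pm$ with $\theta^\pm(p_9^\pm)=1$. Choose finitely supported symmetric states $\gamma_k$, $k\ge10$, such that no non-zero positive element is annihilated by all of them. We construct states $\mu_k$ and pairs $(p_k^+,p_k^-)\in\mathcal T$ for $k\ge10$ by induction. Let $F_k$ be a finite set supporting $\om$ and $\theta^\pm\star\om$, for every product $\om$ of at most $k^2$ factors from $\{\mu_j:10\le j<k\}$. The empty product $\varepsilon$ is included. Apply (S2) to $(p_{k-1}^+,p_{k-1}^-)$, $F_k$ and $2^{-k}$ to obtain $\nu_k$ and $p_k^\pm\ge p_{k-1}^\pm$. Put $\mu_k=(1-2^{-k})\nu_k+2^{-k}\gamma_k$. For states $\om,\om'$ supported in $F_k$ we then have
\begin{equation}\label{F.step}
\langle\om\star\mu_k\star\om',p_k^\pm\rangle\ge\om(p_{k-1}^\pm)-2^{1-k}.
\end{equation}
Define
\[
\mu=\sum_{k\ge10}\frac{10}{k(k+1)}\,\mu_k,\qquad p^\pm=\sup_kp_k^\pm .
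\]
Then $\mu$ is a faithful symmetric state, and $p^++p^-\le1$.

Let $K_1,K_2,\dots$ be independent random integers, each equal to $k\ge10$ with probability $10/(k(k+1))$. Put $Z_n=\mu_{K_1}\star\dots\star\mu_{K_n}$ and $Z_0=\varepsilon$, so that $\EE Z_n=\mu^n$. Let $\Omega$ be the event that, for every $k\ge10$,
\begin{itemize}
\item one of $K_1,\dots,K_{k^2}$ exceeds $k$, and
\item the first two terms of the sequence which are at least $k$ are not both equal to $k$.
\end{itemize}
For a given $k$, the first condition fails with probability $(1-\frac{10}{k+1})^{k^2}\le e^{-k}$, and the second with probability $(k+1)^{-2}$. Hence $\Omega$ has probability at least $0.89$.

We claim that on $\Omega$, whenever $k\ge9$, $n\ge0$ and $K_1,\dots,K_n\le k$,
\[
\langle\theta^\pm\star Z_n,p_k^\pm\rangle\ge1-\sum_{j=10}^k2^{1-j}.
\]
For $k=9$ we must have $n=0$, and the claim holds. Let $k\ge10$. If $k$ does not occur among $K_1,\dots,K_n$, use the induction hypothesis and $p_k^\pm\ge p_{k-1}^\pm$. Otherwise $n<k^2$, and $K_i=k$ for exactly one $i\le n$. Then
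\[
\theta^\pm\star Z_n=(\theta^\pm\star Z_{i-1})\star\mu_k\star\om',
\]
where both outer factors are supported in $F_k$. The claim now follows from (\ref{F.step}) and the induction hypothesis for $Z_{i-1}$.

Taking expectations, we get $\theta^\pm(\Phi_\mu^n(p^\pm))\ge0.89\,(1-2^{-8})>3/4$ for all $n$. So the harmonic element $b=\E_\mu(p^+)$ satisfies $\theta^+(b)\ge3/4$ and $\theta^-(b)\le1/4$. It is therefore not a scalar.
\end{proof}

We now return to general locally compact quantum groups and combine the two directions.

\begin{theorem}\label{T.CD}
Let $\G$ be a $\sigma$-finite locally compact quantum group which has a central state. The following are equivalent:
\begin{enumerate}
\item $\G$ has no non-trivial ICC quotient;
\item every non-degenerate normal state is Liouville;
\item every faithful normal state is Liouville.
\end{enumerate}
If $\G$ has enough central states, these conditions are also equivalent to:
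\begin{enumerate}
\item[(4)] $\G$ is Choquet--Deny.
\end{enumerate}
If (1) fails because of a unimodular ICC quotient, then (3) fails for a symmetric state.
\end{theorem}

\begin{proof}
Theorem \ref{T.quot} gives (1) $\Rightarrow$ (2), and also (1) $\Rightarrow$ (4) when there are enough central states. The implications (4) $\Rightarrow$ (2) $\Rightarrow$ (3) are trivial.

Let $\HH$ be a non-trivial ICC quotient. It is countable, as $\G$ is $\sigma$-finite. If $\HH$ is not unimodular, it has a faithful non-Liouville state by Proposition \ref{P.nonKac}. If it is unimodular, it has a faithful symmetric one by Lemma \ref{L.factor} and Theorem \ref{T.ICC}. Lemma \ref{L.lift} lifts this state to $\G$. This proves (3) $\Rightarrow$ (1) and the last assertion.
\end{proof}

The proof of (3) $\Rightarrow$ (1) did not use a central state on $\G$. We do not claim that a symmetric state can be found when all non-trivial ICC quotients are non-unimodular.

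\begin{corollary}\label{C.discrete}
For a countable discrete quantum group $\G$, the following are equivalent:
\begin{enumerate}
\item $\G$ is Choquet--Deny;
\item $\G$ has no non-trivial ICC quotient;
\item $\G$ is unimodular, and $L_\infty(\hat\HH)$ is not a factor for any non-trivial quotient $\HH$ of $\G$.
\end{enumerate}
\end{corollary}

\begin{proof}
The equivalence of (1) and (2) is Theorem \ref{T.CD}. By Proposition \ref{P.nonKac}, (1) implies unimodularity. Quotients of a unimodular discrete quantum group are discrete and unimodular, since they have a normal counit and a trivial scaling group. Now apply Lemma \ref{L.factor}.
\end{proof}

\section{Examples}

We first verify that Theorem \ref{T.CD} contains the Choquet--Deny theorem of \cite{KNR}.

\begin{proposition}
A compact quantum group $\G$ is $\sigma$-finite, has enough central states, and has no non-trivial ICC quotient. Hence it is Choquet--Deny.
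\end{proposition}

\begin{proof}
The Haar state $\varphi$ is faithful on $\LL$ and central. On an ICC quotient it restricts to the counit. Every element $a$ of that quotient then satisfies $a=\varphi\star a=\varphi(a)1$, so the quotient is trivial.

Let $v^x$ run over the irreducible representations of $\G$, and let $\mathcal A$ be the span of their coefficients. By the orthogonality relations, there are functionals $e_x=\varphi(\,\cdot\,c_x)$, with $c_x\in\mathcal A$, such that $(\id\ot e_x)(v^y)=\delta_{xy}1$. They are central. Each $f=\varphi(\,\cdot\,c)$ with $c\in\mathcal A$ is a finite sum of terms $f\star e_x$, and such $f$ are dense in $\LO$. Since $c_x$ is analytic for the modular group of $\varphi$, there is a constant $C$ with $|e_x(a)|\le C\varphi(a)$ for all $a\ge0$. Adding $C\varphi$ to the real or imaginary part of $e_x$ gives a positive central functional. So $e_x$ is a linear combination of central states.
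\end{proof}

If $\G$ is cocommutative, then every normal state is central, and $\LO\star\LO$ spans a dense subspace of $\LO$. So $\G$ has enough central states and no non-trivial ICC quotient, and it is Choquet--Deny by Theorem \ref{T.quot}. A locally compact group with small invariant neighborhoods (a SIN group) also has enough central states, namely the normalized indicator functions of those neighborhoods. Finally, having enough central states is preserved by finite direct products.

For a countable group, Corollary \ref{C.discrete} is the classification of \cite{Jaw} and \cite{FHTV}. For a non-trivial countable ICC quantum group which is amenable, Theorems \ref{T.amen} and \ref{T.CD} show that a generic state is Liouville although some faithful state is not.

We end with two classical examples which show that the hypotheses of Theorem \ref{T.CD} are needed. The group $SL_2(\mathbb R)$ is connected, so it has no non-trivial discrete quotient. It is not amenable, so none of its states is Liouville. Thus the existence of a central state cannot be omitted.

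The second example is an instance of a phenomenon described by Jaworski and Raja \cite{JR}. Let $K=(\Z/2\Z)^{\Z}$ be the compact product, and let $G=K\rtimes\Z$, with $\Z$ acting by the shift. The Haar measure of $K$ is a central state. Every open normal subgroup of $G$ contains $K$, so all discrete quotients of $G$ are cyclic. Hence conditions (1)--(3) of Theorem \ref{T.CD} hold.

Let $t$ be the generator $1$ of $\Z$, and let $s\in K$ be the non-zero element supported at $0$. The measure $\mu=\frac12\delta_t+\frac14\delta_{t^{-1}}+\frac14\delta_s$ is non-degenerate. Along its random walk $(k_n,m_n)$ we have $m_n\to+\infty$ almost surely, so $k_n(0)$ is eventually constant. The probability that the limit is $0$ is a bounded harmonic function of the starting point $(k,m)$. It depends only on $k(0)$ and $m$, so it is continuous. As $m\to+\infty$, it tends to $1$ if $k(0)=0$ and to $0$ otherwise. So $G$ is not Choquet--Deny, and a single central state does not suffice for condition (4).

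\end{document}
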